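\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,mathtools,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{cit}[theorem]{Citation}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{main:alt}{Theorems~\ref{thrm:F} and~\ref{thrm:V}}
\newtheorem*{main:split}{Theorem~\ref{thrm:split}}
\newtheorem*{main:char}{Corollary~\ref{cor:char}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fbr}{F_{\operatorname{br}}}
\newcommand{\Vbr}{V_{\operatorname{br}}}
\newcommand{\Pbr}{P_{\operatorname{br}}}
\newcommand{\Hil}{\mathcal{H}}
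\newcommand{\Hfin}{\mathcal{H}_{\operatorname{fin}}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Stab}{Stab}
\numberwithin{equation}{section}

\begin{document}

\title{An Alternative for all subgroups of the braided Thompson groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zaremsky proved that a normal subgroup of a braided Thompson group $G=\Fbr$ or $\Vbr$ either lies in the pure braid kernel $\Pbr$ or contains $[G,G]$. We remove the hypothesis of normality. For any subgroup $H$ of $G$, either some limit of conjugates of $H$ lies in $\Pbr$, or there is a unique finite set $Q$ such that $H$ stabilizes $Q$ and contains an explicit group $K_Q$, where $K_\emptyset=[G,G]$. For $\Vbr$ we obtain this from a canonical splitting of every unitary representation, and we show that $\Fbr$ admits no such splitting. The Alternative also extends to characters, invariant random subgroups and uniformly recurrent subgroups of both groups.
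\end{abstract}

\maketitle

\section*{Introduction}

The braided Thompson group $\Vbr$ of Brin \cite{brin07} and Dehornoy \cite{dehornoy06}, and its subgroup $\Fbr$ due to Brady, Burillo, Cleary and Stein \cite{brady08}, are extensions of Thompson's groups $V$ and $F$. The two extensions have the same kernel $\Pbr$, a direct limit of pure braid groups. Let $G$ be either $\Fbr$ or $\Vbr$. Zaremsky \cite{zaremsky18} proved the Alternative that every normal subgroup of $G$ lies in $\Pbr$ or contains $[G,G]$, which for $\Vbr$ is the whole group. Calegari and Chen \cite{calegari22} later found a similar statement for big mapping class groups, and the Alternative is the first step in Zhao's recent proof that both groups are Hopfian \cite{zhao26}.

In this paper we prove an Alternative that makes no assumption on the subgroup. Let $X$ be the Cantor set if $G=\Vbr$, and the interval $(0,1)$ if $G=\Fbr$. To each finite $Q\subset X$ we attach a subgroup $K_Q$. For $\Vbr$ it consists of the elements that act trivially near $Q$ and do not braid the points of $Q$ with each other. For $\Fbr$ certain linking numbers must vanish as well; see Definition~\ref{def:KQ}. Subgroups are said to converge when their indicator functions converge pointwise.

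\begin{main:alt}
Let $H$ be any subgroup of $G=\Fbr$ or $\Vbr$. Exactly one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item Some sequence of conjugates of $H$ converges to a subgroup of $\Pbr$.
\item There is a finite set $Q\subset X$, necessarily unique, with $K_Q\le H\le\Stab_G(Q)$.
\end{enumerate}
\end{main:alt}

For normal $H$, case (i) says $H\le\Pbr$, and in case (ii) uniqueness forces $Q=\emptyset$. Since $K_\emptyset=[G,G]$, this is Zaremsky's statement. In general, case (ii) is a complete description: these $H$ are the preimages of the subgroups of $\Stab_G(Q)/K_Q$, and that quotient virtually embeds in the product of a pure braid group and a free abelian group of finite rank.

For $\Vbr$ we prove considerably more. Call a unitary representation \emph{finitary} if it is fibered over the finite subsets $Q$ of $X$, with $K_Q$ acting trivially on the fiber over $Q$. Call it \emph{evanescent} if there is a sequence $(g_n)$ such that $g_n^{-1}sg_n\to0$ weakly for every $s\notin\Pbr$. Precise definitions are in Section~\ref{sec:reps}.

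\begin{main:split}
Every unitary representation of $\Vbr$ on a separable Hilbert space is, in a unique way, the direct sum of a finitary and an evanescent representation.
\end{main:split}

It follows that a single sequence of conjugators serves for any countable family of subgroups of $\Vbr$ in case (i). This consequence, and with it Theorem~\ref{thrm:split}, is false for $\Fbr$ (Example~\ref{ex:fail}). The probabilistic forms of the Alternative do hold for both groups:

\begin{main:char}
Every character of $G$ is a convex combination of one that factors through $G/[G,G]$ and one that vanishes outside $\Pbr$. Every invariant random subgroup of $G$ almost surely lies in $\Pbr$ or contains $[G,G]$.
\end{main:char}

The closest earlier work concerns \emph{confined} subgroups, meaning those whose conjugates do not accumulate at the trivial subgroup. These were classified for $F$ by Chaudkhari \cite{chaudkhari18} and for $V$ by Matte Bon \cite{mattebon18}, and the shape of case (ii) is modeled on their answers. Le Boudec and Matte Bon classified the uniformly recurrent subgroups of Thompson's groups \cite{leboudec18} and proved a general commutator lemma for confined subgroups \cite{leboudec23}. Characters of Higman--Thompson groups were determined by Dudko and Medynets \cite{dudko14}. Applied to the image of $H$ in $F$ or $V$, such results do not say which braids lie in $H$, and that is the main issue here. For $\Fbr$ we settle it by counting along nested loops. For $\Vbr$ we use disjoint parallel copies of the edges of a planar graph. Several steps are instances of the Mautner phenomenon, and Section~\ref{sec:mixing} is a Hilbert space relative of the double commutator trick.

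Section~\ref{sec:background} sets up the groups and representations, and Section~\ref{sec:mixing} gives a criterion for case (i). We treat $\Fbr$ in Section~\ref{sec:F} and $\Vbr$ in Section~\ref{sec:V}. Section~\ref{sec:consequences} contains the applications and the limits of the results.

\section{The groups and their local structure}\label{sec:background}

Here we fix notation, record some relations among pure braids, and define the subgroups and representations that appear in the theorems. Throughout, $G$ is $\Fbr$ or $\Vbr$.

\subsection{Diagrams and local subgroups}

We use the model from \cite{brady08,zaremsky18}. An element of $\Vbr$ is a triple $(T_-,b,T_+)$, consisting of two finite rooted binary trees with $n$ leaves and a braid $b\in B_n$, taken up to expansion. The product is $(T_1,b,T_2)(T_2,c,T_3)=(T_1,bc,T_3)$. The triples with $b$ pure form $\Fbr$, those with $b=1$ form $F$, and the $(T,b,T)$ with $b$ pure form $\Pbr$. We have $\Fbr=\Pbr\rtimes F$.

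Let $C=\{0,1\}^\N$. Binary expansion maps $C$ onto $[0,1]$, and a dyadic $t\in(0,1)$ has two preimages $t^-<t^+$. A \emph{band} is a non-degenerate closed subinterval of $[0,1]$ with dyadic endpoints, which we also view as a clopen subset of $C$. Bands are \emph{disjoint} if they are disjoint in $C$. Disjoint bands are \emph{adjacent} if they share an endpoint, and \emph{apart} otherwise. A \emph{cone} $U$ of \emph{depth} $n$ is the band of sequences with a given prefix of length $n$, and its halves are $U0$ and $U1$. The leaves of a tree are cones partitioning $C$. The element $(T_-,b,T_+)$ acts on $C$ by carrying the leaves of $T_+$ along the strands to the leaves of $T_-$.

For a band $I$, let $R_I\cong\Vbr$ be the group of triples whose trees agree outside $I$ and whose braid involves only strands in $I$. For an open interval $J\subseteq(0,1)$, let $L_J$ be the group of elements of $F$ supported in a compact subset of $J$. It is an infinite simple group, transitive on increasing tuples of dyadic points of $J$ of any given length, and $L_{(0,1)}=[F,F]$; see \cite{cannon96}. Writing $I^\circ$ for the open interval with the same endpoints as $I$, we have $L_{I^\circ}\le R_I$.

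If $I$ and $I'$ are disjoint then $R_I$ and $R_{I'}$ commute, and $fR_If^{-1}=R_{fI}$ for $f\in F$. Sliding a diagram along a strand shows that if $g=(T_-,b,T_+)$ and $U$ is a cone inside a leaf of $T_+$, then
\begin{equation}\label{eq:slide}
gR_Ug^{-1}=R_{gU}\quad\text{and}\quad gL_{U^\circ}g^{-1}=L_{(gU)^\circ}.
\end{equation}

\begin{cit}\label{cit:normal}\cite[Lemma~1.7, Theorem~2.1, Corollary~2.8]{zaremsky18}
A normal subgroup of $G$ not contained in $\Pbr$ contains $[G,G]$, and $[\Vbr,\Vbr]=\Vbr$. An element of $\Fbr$ is in $[\Fbr,\Fbr]$ if and only if it acts trivially near $0$ and $1$, its first and last strands have linking number zero, and the linking numbers of consecutive strands sum to zero.
\end{cit}

Thus $R_I$ and $L_J$ are perfect. They also have no non-trivial finite-dimensional representations, and in particular no proper subgroups of finite index. Indeed, finitely generated linear groups are residually finite, whereas $\Vbr$ is finitely generated without non-trivial finite quotients, and the simple group $L_J$ contains a copy of $F$.

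\begin{lemma}\label{lem:cover}
If the interiors, relative to $[0,1]$, of the bands $I_1,\dots,I_r$ cover $[0,1]$, then the $R_{I_i}$ generate $\Vbr$.
\end{lemma}

\begin{proof}
If the leaves of $T$ are small enough, any two consecutive ones lie in a common $I_i$. So the subgroup generated contains $(T,b,T)$ for all such $T$ and all $b$. It therefore contains $\Pbr$, and its image in $V$ contains the transposition of any two disjoint cones. These transpositions generate a non-trivial normal subgroup of the simple group $V$.
\end{proof}

\subsection{Pushes}

We view $B_n$ as the mapping class group of a disk with $n$ punctures on the horizontal axis. The standard pure braid $A_{ij}=\sigma_i\cdots\sigma_{j-2}\sigma_{j-1}^2\sigma_{j-2}^{-1}\cdots\sigma_i^{-1}$ is the full twist along an arc from $i$ to $j$ lying on one side of the axis, which we call the \emph{upper} side. For disjoint bands $U$ and $W$, the \emph{push} $A(U,W)=A(W,U)\in\Pbr$ is the cabled version of this braid, in which the strands in $U$ and the strands in $W$ move as two parallel bundles. We need the following facts.

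\begin{enumerate}[label=(P\arabic*)]
\item For $f\in F$ we have $fA(U,W)f^{-1}=A(fU,fW)$.
\item If $U_1$ is adjacent to $U_2$ and lies to its left, then $A(U_1\cup U_2,W)=A(U_2,W)A(U_1,W)$.
\item If $I^\circ$ contains no endpoint of $U$ or $W$, then $A(U,W)$ commutes with $R_I$.
\item If the band $I$ lies to the right of $U$, then the $A(U,W)$, for cones $W\subsetneq I$, are all conjugate under $R_I$.
\item The kernel of the map from $PB_n$ that forgets a given set of strands is generated by those $A_{ij}$ for which $i$ or $j$ is forgotten.
\end{enumerate}

Fact (P1) is immediate, and (P2) is the cloning relation (D2) or (D4) in \cite{zaremsky18}. In (P3) the strands in $I$ run parallel, so \eqref{eq:slide} applies after conjugating $I$ to a cone by an element of $F$. For two disjoint cones, (P4) follows from $A_{i,j+1}=\sigma_j^{-1}A_{ij}\sigma_j$, and two nested cones are both disjoint from a third. Fact (P5) is standard for one strand \cite{birman74}, and follows in general by induction.

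\begin{lemma}[Cancellation]\label{lem:cancel}
Let $G$ act on a set containing $\theta$, and let $W=W_1\cup W_2$ be a union of adjacent bands, disjoint from $U$. Let $M\le G$ be a subgroup under which both $A(U,W_i)$ are conjugate to $p=A(U,W)$. If $M$ fixes $\theta$ and $p^e\theta$, where $e=\pm1$, then $p\theta=\theta$.
\end{lemma}

\begin{proof}
By (P2), $p^e=xy$ with $x$ and $y$ both $M$-conjugate to $p^e$. The hypothesis gives $x\theta=y\theta=p^e\theta=xy\theta$. Hence $y\theta=\theta$, and so $p^e\theta=\theta$.
\end{proof}

\subsection{The subgroups $K_Q$}

Recall that $X=C$ if $G=\Vbr$ and $X=(0,1)$ if $G=\Fbr$. Let $Q\subset X$ be finite. In the first case put $\widehat Q=Q$, and in the second let $\widehat Q$ be the preimage of $Q\cup\{0,1\}$ in $C$. After expanding a diagram, the points of $\widehat Q$ are carried by distinct strands. For $g\in\Fbr$ and an open interval $J$, let $\omega_J(g)$ be the sum, over all dyadic $t\in J$, of the linking number of the strands carrying $t^-$ and $t^+$. A term is zero if these are the same strand, so the sum is finite.

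\begin{definition}\label{def:KQ}
The set $K_Q$ consists of those $g\in G$ such that
\begin{enumerate}
\item $g$ is the identity on a neighborhood of $\widehat Q$ in $C$,
\item the strands carrying $\widehat Q$ form the trivial braid, and
\item if $G=\Fbr$, then $\omega_J(g)=0$ for each component $J$ of $(0,1)\setminus Q$.
\end{enumerate}
\end{definition}

Near a fixed point, $g$ replaces one prefix by another, and (1) says that their lengths agree. The differences of lengths, the braid in (2) and the numbers $\omega_J$ are unchanged by expansion and compose under stacking. Hence $K_Q$ is the kernel of a homomorphism from the pointwise stabilizer of $\widehat Q$ to some $PB_m\times\Z^d$, and $gK_Qg^{-1}=K_{gQ}$ for all $g\in G$. By Citation~\ref{cit:normal}, $K_\emptyset=[G,G]$. Also, $L_J\le K_Q$ whenever $J$ misses the image of $Q$ in $[0,1]$.

\begin{observation}\label{obs:exclusive}
If $K_Q\le H\le\Stab_G(Q)$, then $Q$ is the union of the finite $H$-orbits in $X$, and no limit of conjugates of $H$ lies in $\Pbr$.
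\end{observation}

\begin{proof}
A point of $X\setminus Q$ has infinite orbit under some $L_J$ or $R_U$ contained in $K_Q$. For the second claim choose $1\ne s_i\in L_{J_i}$ for $|Q|+1$ disjoint open intervals $J_i$. Every conjugate of $K_Q$ contains some $s_i$.
\end{proof}

\subsection{Representations}\label{sec:reps}

All representations are unitary and act on separable Hilbert spaces. We write $g\xi$ for the action, and $E(M)$ for the orthogonal projection onto the vectors fixed by a subgroup $M$. If $M$ has no proper subgroups of finite index, then on $\ell^2(G/H)$ the projection $E(M)$ is \emph{diagonal}: it keeps the basis vectors fixed by $M$ and kills the others. For $g\in G$ let $\cB_g$ be the Borel set of all finite $Q\subset X$ with $g\in K_Q$.

\begin{definition}
A representation of $G$ is \emph{finitary} if it carries a projection-valued measure $\sP$ on the finite subsets of $X$ such that, for all $g\in G$, we have $g\sP(\cB)g^{-1}=\sP(g\cB)$ for every Borel set $\cB$, and $g$ is the identity on the range of $\sP(\cB_g)$. It is \emph{evanescent} if there are $g_n\in G$ such that $g_n^{-1}sg_n\to0$ in the weak operator topology for every $s\in G\setminus\Pbr$.
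\end{definition}

A vector in the range of $\sP(\cB)$ is said to be \emph{supported} on $\cB$.

\begin{observation}\label{obs:orthogonal}
Suppose $\langle g_n^{-1}sg_n\xi,\xi\rangle\to0$ for all $s\notin\Pbr$. Then $\xi$ is orthogonal to every finitary subrepresentation.
\end{observation}

\begin{proof}
Let $\eta$ lie in a finitary subrepresentation. Choose $1\ne s_i\in L_{J_i}$ for $r$ disjoint open intervals, and put $x_n=\frac1r\sum_i g_n^{-1}s_ig_n$. Then $\|x_n\xi\|^2\to\|\xi\|^2/r$. Each $K_Q$ contains all but at most $|Q|$ of the $g_n^{-1}s_ig_n$, so
\[
\|x_n^*\eta-\eta\|^2\le4\int\min(1,|Q|/r)\,d\langle\sP(Q)\eta,\eta\rangle .
\]
This bound does not depend on $n$ and tends to $0$ as $r\to\infty$. Now use $\langle\xi,\eta\rangle=\langle x_n\xi,\eta\rangle+\langle\xi,\eta-x_n^*\eta\rangle$.
\end{proof}

\section{Conjugating away the non-pure elements}\label{sec:mixing}

For a band $I$, put $M_I=R_I$ if $G=\Vbr$ and $M_I=L_{I^\circ}$ if $G=\Fbr$, and write $E_I=E(M_I)$. The goal of this section is the following criterion.

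\begin{proposition}\label{prop:mixing}
Let $S\subset G\setminus\Pbr$ be finite and let $\eps>0$. There are cones $U_1,\dots,U_N\subset(0,1)$, pairwise apart, with the following property. In any representation of $G$, if $\sum_{l=1}^r\|\xi_l\|^2\le1$ and $E_{U_i}\xi_l=0$ for all $i$ and $l$, then there is $a\in G$ with $|\langle sa\xi_l,a\xi_l\rangle|<\eps$ for all $s\in S$ and all $l$.
\end{proposition}

We use a well-known result of Burago, Ivanov and Polterovich.

\begin{cit}\label{cit:BIP}\cite[Section~2]{burago08}
Let $M'\le M$, and suppose that for some $f\in M$ the groups $f^jM'f^{-j}$ $(j\ge0)$ commute pairwise. Then every element of $[M',M']$ is a product of two commutators in $M$.
\end{cit}

This applies to $M=M_W$ and the perfect group $M'=M_{W01}$, for any cone $W$, since some $f\in L_{W^\circ}$ moves $W01$ entirely to the right of itself. Put $\lambda=\sqrt{168/169}$.

\begin{lemma}\label{lem:gain}
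Let $\rho$ and $\rho'$ be commuting representations of $M_W$, and let $\eta$ be orthogonal to the vectors fixed by $\rho(M_{W01})$. Let $\Theta_a$ be the projection onto the fixed vectors of $\rho(a)^{-1}\rho'(a)$. Then $\|\Theta_a\eta\|\le\lambda\|\eta\|$ for some $a\in M_W$.
\end{lemma}

\begin{proof}
Suppose not, with $\|\eta\|=1$. Then $\|\eta-\Theta_a\eta\|<1/13$, and so $\|\rho(a)\eta-\rho'(a)\eta\|<2/13$, for all $a$. Using this three times,
\[
\rho(ab)\eta\approx\rho(a)\rho'(b)\eta=\rho'(b)\rho(a)\eta\approx\rho'(ba)\eta\approx\rho(ba)\eta .
\]
Thus every commutator moves $\eta$ by less than $6/13$ under $\rho$. By Citation~\ref{cit:BIP}, the $\rho(M_{W01})$-orbit of $\eta$ stays within $12/13$ of $\eta$. The shortest vector in the closed convex hull of this orbit is then non-zero. It is fixed by $\rho(M_{W01})$ and orthogonal to all such fixed vectors, which is impossible.
\end{proof}

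\begin{proof}[Proof of Proposition~\ref{prop:mixing}]
Each $s\in S$ moves infinitely many points of $C$. So we can choose cones $W_s$, each inside a leaf of a diagram for $s$, such that the $2|S|$ cones $W_s$ and $sW_s$ are pairwise disjoint. Fix $n$ with $2|S|\lambda^n<\eps^2$ and choose disjoint cones $W_{s,1},\dots,W_{s,n}\subset W_s$. The $U_i$ are the cones $W_{s,j}01$.

First we claim that if $\|\xi\|\le1$ and $E_{U_i}\xi=0$ for all $i$, then there is a finitely supported probability measure $\mu$ on $G$ with
\begin{equation}\label{eq:average}
\Big|\sum_a\mu(a)\langle sa\xi,a\xi\rangle\Big|<2\lambda^n\quad\text{for all }s\in S.
\end{equation}
Fix $s$. By \eqref{eq:slide}, the representations $a\mapsto a$ and $a\mapsto sas^{-1}$ of $M_{W_s}$ commute. For $a_{s,j}\in M_{W_{s,j}}$ put $u_{s,j}=a_{s,j}^{-1}sa_{s,j}s^{-1}$, and let $\Theta_{s,j}$ project onto its fixed vectors. This projection commutes with $M_{W_{s,j'}}$ for $j'\ne j$. So Lemma~\ref{lem:gain} lets us choose $a_{s,1},\dots,a_{s,n}$ in turn such that $\|\Theta_{s,n}\cdots\Theta_{s,1}\xi\|\le\lambda^n$.

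Let $\mu$ be the law of $a=\prod_{s,j}a_{s,j}^{m_{s,j}}$, where the exponents are independent and uniform in $\{1,\dots,m\}$. Given $s$, write $a=a_sa'$, where $a_s$ collects the factors indexed by $s$. Then $a_s^{-1}sa_s=us$ with $u=\prod_ju_{s,j}^{m_{s,j}}$, and $u$ commutes with $a'$. If $y$ is the average of $u$, then averaging $\langle sa\xi,a\xi\rangle$ over $a_s$ gives $\langle sa'\xi,a'y^*\xi\rangle$, which has modulus at most $\|y^*\xi\|$. By the mean ergodic theorem $y^*\xi\to\Theta_{s,n}\cdots\Theta_{s,1}\xi$ as $m\to\infty$. This proves \eqref{eq:average}.

Now let $\pi$ be the given representation, and apply the claim to $\xi=\bigoplus_l\xi_l\otimes\overline{\xi_l}$ in the sum of $r$ copies of $\pi\otimes\overline\pi$. This is allowed: $M_{U_i}$ has no non-trivial finite-dimensional representations, so its fixed projection in $\pi\otimes\overline\pi$ is $E_{U_i}\otimes\overline{E_{U_i}}$. Summing \eqref{eq:average} over $S$, the $\mu$-average of $\sum_{s,l}|\langle sa\xi_l,a\xi_l\rangle|^2$ is less than $\eps^2$, so some $a$ works.
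\end{proof}

\section{The Alternative for $\Fbr$}\label{sec:F}

In this section $G=\Fbr$, and we prove:

\begin{theorem}\label{thrm:F}
For any $H\le\Fbr$, either some limit of conjugates of $H$ lies in $\Pbr$, or $K_Q\le H\le\Stab(Q)$ for a unique finite $Q\subset(0,1)$, and not both.
\end{theorem}

For an open interval $J$ write $E_J=E(L_J)$. A representation has \emph{degree at most $k$} if $(1-E_{J_0})\cdots(1-E_{J_k})=0$ for any $k+1$ disjoint open intervals. Proposition~\ref{prop:mixing} will deal with infinite degree, so the task is to show that finite degree implies finitary. We begin by constructing the measure, which uses only the subgroup $F$.

\begin{lemma}\label{lem:pvm}
In a representation of degree at most $k$ there is an $F$-equivariant projection-valued measure $\sP$ on the subsets of $(0,1)$ of size at most $k$, with values in the von Neumann algebra generated by the $E_J$, such that $E_J=\sP(Q\cap J=\emptyset)$.
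\end{lemma}

\begin{proof}
We first show that $E_JE_{J'}=E_{J\cup J'}$ whenever $J\cap J'\ne\emptyset$. Nested intervals are clear, so say $J=(a,c)$ and $J'=(b,d)$ with $a<b<c<d$. Let $\xi$ be fixed by $L_J$. For dyadic $t\in J$ the groups $L_{(t,d)}$ are nested and conjugate under $L_J$. So the vectors $E_{(t,d)}\xi$ have equal norms, and hence are equal. The union of these groups is $L_{(a,d)}$, and $L_{J'}$ lies between two of them. Therefore $E_{J'}\xi=E_{(a,d)}\xi$. This gives $E_{J'}E_J=E_{J\cup J'}$, and taking adjoints gives the other order.

In particular all the $E_J$ commute. Consider the joint spectral measure of the countably many $E_J$ with dyadic endpoints, and at a point of the joint spectrum call $J$ \emph{bad} if $E_J$ takes the value $0$. Almost everywhere the following hold. A union of two intersecting intervals is bad if and only if one of them is. Every bad interval contains the closure of a bad interval. No $k+1$ disjoint intervals are all bad. Let $Q$ be the set of points all of whose dyadic neighborhoods are bad. Then $|Q|\le k$, and by compactness $J$ is bad exactly when it meets $Q$. Let $\sP$ be the distribution of $Q$. The formula for $E_J$ passes to all open intervals by monotone limits, and it implies equivariance.
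\end{proof}

Consequently $\sum_j(1-E_{J_j})\le k$ for any finite family of disjoint open intervals. The next lemma turns this bound into information about braids.

\begin{lemma}\label{lem:push}
In a representation of degree at most $k$, let $\eta$ be fixed by $L_J$ and let $W\subset J$ be a band.
\begin{enumerate}[label=(\alph*)]
\item If $U\subset J$ is a band disjoint from $W$, then $A(U,W)^{\pm1}\eta$ is fixed by $L_J$.
\item If $U$ is any band apart from $W$, then $A(U,W)\eta=\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following count three times. Let $p\in\Pbr$, and let $J_0$ be an open interval with dyadic endpoints and closure in $J$. Given $n$, choose $f_1,\dots,f_n\in L_J$ such that the intervals $J_j=f_jJ_0$ have disjoint closures and run from left to right. Put $p_j=f_jpf_j^{-1}$ and $\zeta=p_n\cdots p_1\eta$. Suppose that for all $n$ and $j$,
\begin{equation}\label{eq:count}
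\zeta=c_jp_j\eta\quad\text{for some }c_j\in G\text{ commuting with }L_{J_j}.
\end{equation}
Then $\|(1-E_{J_j})\zeta\|=\|(1-E_{J_j})p_j\eta\|=\|(1-E_{J_0})p\eta\|$. Summing squares gives $n\|(1-E_{J_0})p\eta\|^2\le k\|\eta\|^2$ for every $n$. So $p\eta$ is fixed by $L_{J_0}$.

For (a), take $p=A(U,W)^{\pm1}$ and any $J_0\supset U\cup W$. The $p_j$ are supported in disjoint bands, so \eqref{eq:count} holds. Now let $J_0$ exhaust $J$.

Reflecting diagrams from left to right is an automorphism of $\Fbr$ that sends each push to the inverse of the reflected push. So in (b) we may assume that $U$ is left of $W$. By (P2) we may also assume $U=[0,t]$. Put $p=A(U,W)$ and $W_j=f_jW$.

Suppose first that $t\in J$, and take $J_0\supset\{t\}\cup W$. Then $p_j=A([0,f_jt],W_j)$. For $i<j$ we have $p_i\in R_{[0,f_jt]}$, so the $p_j$ commute by (P3). Also by (P3), $p_i$ commutes with $L_{J_j}$ for $i\ne j$. Thus \eqref{eq:count} holds and $p\eta$ is fixed by $L_{J_0}$. Lemma~\ref{lem:cancel}, with $M=L_{J_0\cap(t,1)}$, gives $p\eta=\eta$.

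Now suppose that $t\le\inf J$, and take $J_0\supset W$. Then $p_j=A([0,t],W_j)$. Choose a dyadic $u\in J$ to the left of the closure of $J_1$, and put $z_j=A([t,u],W_j)$. By (P2) we have $z_jp_j=A([0,u],W_j)$, which fixes $\eta$ by the previous case. So $p_j\eta=z_j^{-1}\eta$. By (P3), $p_j$ commutes with $z_i$ for $i<j$. Induction on $j$ now gives $p_j\cdots p_1\eta=z_1^{-1}\cdots z_{j-1}^{-1}p_j\eta$, and hence
\[
\zeta=p_n\cdots p_{j+1}\,z_1^{-1}\cdots z_{j-1}^{-1}\,p_j\eta .
\]
Every factor other than $p_j$ commutes with $L_{J_j}$, so \eqref{eq:count} holds. Lemma~\ref{lem:cancel}, with $M=L_{J_0}$, finishes the proof.
\end{proof}

\begin{proposition}\label{prop:finitary}
A representation of $\Fbr$ of finite degree is finitary, with respect to the measure $\sP$ of Lemma~\ref{lem:pvm}.
\end{proposition}

\begin{proof}
For a finite union $O$ of open intervals with dyadic endpoints, let $\Hil_O$ be the space of vectors supported on the sets that miss $O$. These are the vectors fixed by $L_J$ for every component $J$ of $O$. Fix a finite $Q\subset(0,1)$, and let $\Sigma$ be the set of $g\in\Fbr$ that fix $\Hil_O$ pointwise for some $O$ missing $Q$. This is a subgroup, and we claim that $K_Q\le\Sigma$.

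Let $J$ be a component of $(0,1)\setminus Q$. Then $L_J\le\Sigma$, and by Lemma~\ref{lem:push}(b), $\Sigma$ contains $A(U,W)$ whenever $W\subset J$ and $U$ is apart from $W$. Call $A(U,W)$ \emph{short of type $J$} if $U$ and $W$ are adjacent and both lie in $J$. By Lemma~\ref{lem:push}(a) and (P3), a short push and its inverse preserve $\Hil_O$ once $O$ is enlarged to contain $U\cup W$. So short pushes normalize $\Sigma$. Those of type $J$ are conjugate under $L_J$, so modulo $\Sigma$ they all equal a single element $z_J$, and the different $z_J$ commute.

Now let $g\in K_Q$. Its image in $F$ lies in the product of the $L_J$, which is contained in $K_Q\cap\Sigma$. So we may assume $g=(T,p,T)\in\Pbr$, with the points of $\widehat Q$ in distinct leaves. By (P5), $g$ is a product of elements $A(U,W)^{\pm1}$ in which the leaf $W$ misses $\widehat Q$. Such a $W$ is contained in some component $J$. If $U$ is adjacent to $W$, then (P2) splits $A(U,W)$ into a short push and a push of two bands that are apart. The homomorphism $\omega_J\colon\Pbr\to\Z$ equals $1$ on short pushes of type $J$, and vanishes on the other short pushes and on pushes of bands that are apart. Hence $g\equiv\prod_Jz_J^{\omega_J(g)}=1$ modulo $\Sigma$, proving the claim.

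There are only countably many $O$, so the claim shows that each $g$ is the identity on the range of $\sP(\cB_g)$. It remains to check equivariance under $p\in\Pbr$. Let $J$ be any open interval. For every $Q$ missing $J$ we have $p^{-1}L_Jp\le K_Q$, since $p$ normalizes $K_Q$. So $p^{-1}L_Jp$ fixes the range of $E_J$ pointwise, which means that $p$ maps this range into itself. The same holds for $p^{-1}$. Thus $p$ commutes with every $E_J$, and hence with $\sP$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:F}]
Uniqueness and exclusivity are Observation~\ref{obs:exclusive}. Consider $\ell^2(G/H)$, where every $E_J$ is diagonal.

Suppose the degree is finite. Then $\sP$ is diagonal, so the probability measure $\langle\sP(\cdot)\delta_H,\delta_H\rangle$ takes only the values $0$ and $1$. It is therefore the point mass at some $Q$. By Proposition~\ref{prop:finitary}, $H$ stabilizes $Q$ and $K_Q$ fixes $\delta_H$, that is, $K_Q\le H$.

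Suppose the degree is infinite. Let $S\subset G\setminus\Pbr$ be finite, and take $U_1,\dots,U_N$ from Proposition~\ref{prop:mixing} with $\eps=1$. We have $\prod_{i=1}^N(1-E_{J_i})\ne0$ for some disjoint open intervals. By monotone approximation we may take these to be the interiors of bands in $(0,1)$ that are pairwise apart, and after conjugating by $F$ we may take the bands to be the $U_i$. So there is a coset $x$ with $E_{U_i}\delta_x=0$ for all $i$. The proposition gives a coset $ax$ fixed by no element of $S$, so some conjugate of $H$ misses $S$. Exhausting $G\setminus\Pbr$ by finite sets and passing to a convergent subsequence, we get a limit in $\Pbr$.
\end{proof}

\section{The Alternative for $\Vbr$}\label{sec:V}

In this section $G=\Vbr$. We prove the following two theorems, deducing the first from the second.

\begin{theorem}\label{thrm:V}
For any $H\le\Vbr$, either some limit of conjugates of $H$ lies in $\Pbr$, or $K_Q\le H\le\Stab(Q)$ for a unique finite $Q\subset C$, and not both.
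\end{theorem}

\begin{theorem}\label{thrm:split}
Every unitary representation of $\Vbr$ on a separable Hilbert space is, in a unique way, the direct sum of a finitary and an evanescent representation.
\end{theorem}

\subsection{Arcs}

Fix a tree $T$, and regard its leaves as the punctures of the disk. By an \emph{arc} we mean a simple arc joining two distinct punctures and avoiding the others. An \emph{axis arc} is the segment between two consecutive punctures. Given an arc $\gamma$, choose $g=(T,b,T)$ such that $b\gamma$ is an axis arc, let $I$ be the union of the two end leaves of $b\gamma$, and put
\[
R_\gamma=g^{-1}R_Ig,\qquad E_\gamma=E(R_\gamma).
\]
This does not depend on $b$. Indeed, a braid taking one axis arc to another is a power of the half twist along the first, followed by a braid in which those two strands run parallel, so \eqref{eq:slide} applies. Conjugation by $(T',b,T)$ takes $R_\gamma$ to $R_{b\gamma}$. The group $R_\gamma$ contains $R_W$ if the leaf $W$ is an end of $\gamma$, and commutes with $R_W$ for the other leaves. Arcs that are disjoint, including their ends, give commuting groups.

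Subdividing a leaf replaces a puncture by a small disk with several punctures. This does not change $R_\gamma$ if the leaf is not an end of $\gamma$. Suppose that both ends of $\gamma$ are subdivided, each into at least two leaves. A \emph{thin copy} of $\gamma$ is an arc that runs parallel to $\gamma$ between these two small disks, enters each of them once, and ends at a puncture in each.

\begin{lemma}[Thin copies]\label{lem:thin}
Let $\gamma'$ be a thin copy of an arc $\gamma$ with ends $W$ and $W'$. If $\xi$ is fixed by $R_W$ and $R_{W'}$, then $E_{\gamma'}\xi=E_\gamma\xi$.
\end{lemma}

\begin{proof}
After conjugating, we can identify $R_\gamma$ with $\Vbr$ in such a way that $W=[0,\frac12]$ and $W'=[\frac12,1]$. Braids inside the two small disks fix $\xi$ and $E_\gamma\xi$, and they can be used to move $\gamma'$ to the axis arc across $\frac12$. So we may assume $R_{\gamma'}=R_I$ for a band $I\subset(0,1)$ with $\frac12\in I^\circ$.

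For all such bands $I$, the groups $R_I$ are conjugate under $R_W\times R_{W'}$, so the vectors $E_I\xi$ have equal norms. Any two such bands contain a third, so $\theta=E_I\xi$ is independent of $I$. Thus $\theta$ is fixed by $R_{[1/4,3/4]}$. It is also fixed by $R_{[0,3/8]}$ and $R_{[5/8,1]}$, since these fix $\xi$ and commute with $R_{[3/8,5/8]}$. By Lemma~\ref{lem:cover} it is fixed by $R_\gamma$, and so $\theta=E_\gamma\theta=E_\gamma\xi$.
\end{proof}

For a finite set $\cZ$ of disjoint cones, let $K_\cZ$ be the group of elements having a diagram in which each member of $\cZ$ is a leaf of both trees, is joined to itself, and these strands form the trivial braid. If each member of $\cZ$ lies in a leaf of the tree $T_+$ of $g$, then $gK_\cZ g^{-1}=K_{g\cZ}$.

We now describe a planar graph whose edges generate many of these groups at once. Take a tree whose leaves are $D_0,Y_1,D_1,\dots,Y_m,D_m$ from left to right, where $m\ge1$, and let $T$ be any expansion of it. The \emph{ladder} $\Gamma$ has the leaves of $T$ as vertices. Its edges are all the axis arcs, together with two \emph{bypasses} for each $Y_j$. The bypasses join the leaf of $T$ just before $Y_j$ to the leaf just after it, one above the axis and one below. Edges of $\Gamma$ meet only at their ends.

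\begin{lemma}[Ladders]\label{lem:ladder}
For any $\cZ\subseteq\{Y_1,\dots,Y_m\}$, the group $K_\cZ$ is generated by the $R_\gamma$, where $\gamma$ runs over the edges of $\Gamma$ with no end inside a member of $\cZ$.
\end{lemma}

\begin{proof}
Treat the members of $\cZ$ as single leaves. The $R_\gamma$ in question lie in $K_\cZ$; let $\Lambda$ be the group they generate. For $Z\in\cZ$, let $W$ and $W'$ be the leaves just before and just after $Z$. The upper bypass of $Z$ is the image of the lower one under $A(Z,W')^{\pm1}$.

Conjugate by the braid that moves the members of $\cZ$ to the far left through the upper half of the disk, one at a time and starting with the leftmost. The other leaves now fill a band $I$ on the right. The axis arcs that we use, and the lower bypasses of the members of $\cZ$, become the axis arcs of $I$. So $R_I\le\Lambda$ by Lemma~\ref{lem:cover}. The axis arc from $Z$ to $W'$ becomes an upper arc, so the full twist along it is again the push $p=A(Z,W')$, in the new positions. Therefore $\Lambda$ contains both $M=R_{W\cup W'}$ and $p^{-e}Mp^e$ for some $e=\pm1$. By (P4), Lemma~\ref{lem:cancel} applies to the coset $\theta=\Lambda$ in $G/\Lambda$, and gives $p\in\Lambda$. By (P4) again, $A(Z,U)\in\Lambda$ for every cone $U\subsetneq I$.

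Finally, any element of $K_\cZ$ becomes pure after multiplying by an element of $R_I$. By (P5) it is then a product of elements of $R_I$ and elements $A(Z,U)^{\pm1}$ as above.
\end{proof}

If $\cZ$ is non-empty and does not cover $C$, it can be conjugated into this position. Otherwise $K_\cZ$ is $\Vbr$ or trivial. So every $K_\cZ$ is generated by copies of $\Vbr$, and has no proper subgroups of finite index.

\subsection{The finitary part}

Fix a representation $\Hil$ of $\Vbr$. The projections $E_U=E(R_U)$, for cones $U$, commute, since any two cones are nested or disjoint. Let $\widehat E_U$ be the increasing limit, as $n\to\infty$, of the product of the $E_W$ over all cones $W\subseteq U$ of depth $n$. Then $E_U\le\widehat E_U=\widehat E_{U0}\widehat E_{U1}$. The joint spectral measure of the $\widehat E_U$ is therefore a projection-valued measure $\sP$ on the closed subsets $Q$ of $C$, with
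\[
\widehat E_U=\sP(Q\cap U=\emptyset).
\]
It commutes with every $E_U$, and it is $G$-equivariant by \eqref{eq:slide}.

For finite $Q$, let $\cZ_n(Q)$ be the set of cones of depth $n$ that meet $Q$. The groups $K_{\cZ_n(Q)}$ increase with $n$, and their union is $K_Q$. For a set $\cZ$ of cones of depth $n$, let $\cB_\cZ$ be the set of finite $Q$ with $\cZ_n(Q)=\cZ$. The group $K_\cZ$ fixes each such $Q$, so it commutes with $\sP(\cB)$ for all Borel $\cB\subseteq\cB_\cZ$. Hence the operators
\[
\Pi_n=\sum_\cZ E(K_\cZ)\,\sP(\cB_\cZ)
\]
form a decreasing sequence of projections that commute with $\sP$. Let $\Hfin$ be the range of their limit. It consists of the vectors $\xi$ supported on finite sets such that each $g\in G$ fixes $\sP(\cB_g)\xi$. This description shows that $\Hfin$ is $G$-invariant and finitary.

\begin{proposition}\label{prop:spread}
Let $\xi$ be orthogonal to $\Hfin$, let $U_1,\dots,U_N$ be cones partitioning $C$ with $N\ge2$, and let $\eps>0$. Then there is $g\in\Vbr$ with $\|E_{U_i}g\xi\|<\eps$ for all $i$.
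\end{proposition}

\begin{proof}
Assume $\|\xi\|\le1$ and put $\delta=\eps/4$. Fix $r$ with $N(1-1/N)^{r/2}<\delta^2$.

\emph{Decomposing $\xi$.} For all but countably many $c\in C$ we have $\sP(Q\text{ is finite and }c\in Q)\xi=0$. Fix such a $c$. For large $n$, let $D$ be the cone of depth $n$ containing $c$, and let $Y_1,\dots,Y_m$ be the other cones of depth $n$. Write
\[
\xi=\xi_\infty+\sum_{\cZ\subseteq\{Y_1,\dots,Y_m\}}\xi_\cZ+\xi_{\operatorname{err}},
\]
where $\xi_\cZ=\sP(\cB_\cZ)\xi$, and $\xi_\infty$ is the component of $\xi$ on the infinite sets that meet at least $r$ of the $Y_j$. As $n\to\infty$ we have $\xi_{\operatorname{err}}\to0$ and $\Pi_n\xi\to0$. So we can fix $n$ such that
\begin{equation}\label{eq:small}
\|\xi_{\operatorname{err}}\|<\delta\quad\text{and}\quad\sum_\cZ\|E(K_\cZ)\xi_\cZ\|^2<\delta^2 .
\end{equation}
Subdivide $D$ into cones $D_0,\dots,D_m$. Translating everything by an element of $G$, we may assume that $D_0,Y_1,D_1,\dots,Y_m,D_m$ are the leaves of a tree in this order.

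Let $T$ be an expansion of that tree. Let $\xi_\cZ'$ be the projection of $\xi_\cZ$ to the space $\Hil_\cZ'$ of vectors fixed by $R_W$ for every leaf $W$ of $T$ outside the members of $\cZ$. By the definition of $\sP$, we have $\xi_\cZ'\to\xi_\cZ$ as the leaves of $T$ shrink. Choose $T$ such that $\sum_\cZ\|\xi_\cZ-\xi'_\cZ\|<\delta/2$, and let $\Gamma$ be its ladder.

\emph{Choosing $g$.} Subdivide each vertex of $\Gamma$ of valency $v$ into $Nv$ leaves, and replace each edge by $N$ thin copies. Since $\Gamma$ is planar, we can make all the thin copies pairwise disjoint, with each new leaf the end of exactly one of them. Color the $N$ copies of each edge bijectively with the colors $1,\dots,N$, uniformly at random and independently for different edges. Give each new leaf the color of its arc.

By change of coordinates, some braid takes these disjoint arcs to axis arcs, in any prescribed order. So for each coloring there is $g\in G$ that maps the leaves of color $i$ into $U_i$, and satisfies $gR_{\gamma'}g^{-1}\le R_{U_i}$ for every arc $\gamma'$ of color $i$.

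\emph{Infinite sets.} If $Q$ meets at least $r$ of the $Y_j$, then it meets ends of thin copies of at least $r/2$ different edges. So it misses the leaves of color $i$ with probability at most $(1-1/N)^{r/2}$. Since $E_{U_i}\le\sP(Q\cap U_i=\emptyset)$, the expected value of $\sum_i\|E_{U_i}g\xi_\infty\|^2$ is less than $\delta^2$. Fix a coloring for which this sum is less than $\delta^2$.

\emph{Finite sets.} Fix $i$ and $\cZ$. Let $\gamma_1,\dots,\gamma_q$ be the edges of $\Gamma$ with no end inside a member of $\cZ$, and let $\gamma_l'$ be the copy of $\gamma_l$ with color $i$. Each $E_{\gamma_l}$ preserves $\Hil'_\cZ$. So applying Lemma~\ref{lem:thin} repeatedly gives
\[
\theta\coloneqq E_{\gamma_1'}\cdots E_{\gamma_q'}\xi_\cZ'=E_{\gamma_1}\cdots E_{\gamma_q}\xi_\cZ' .
\]
The $E_{\gamma_l'}$ commute, so any of the edges could have been listed first. Hence $\theta$ is fixed by every $R_{\gamma_l}$, and so by $K_\cZ$ by Lemma~\ref{lem:ladder}. As $\theta$ is an orthogonal projection of $\xi_\cZ'$, we get $\|\theta\|\le\|E(K_\cZ)\xi_\cZ'\|$. Since $g^{-1}R_{U_i}g$ contains every $R_{\gamma_l'}$, we also have $\|E_{U_i}g\xi_\cZ'\|\le\|\theta\|$. Therefore
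\[
\|E_{U_i}g\xi_\cZ\|\le\|E(K_\cZ)\xi_\cZ\|+2\|\xi_\cZ-\xi_\cZ'\| .
\]
For different $\cZ$ the vectors $E_{U_i}g\xi_\cZ$ are supported on disjoint sets, so they are orthogonal. By \eqref{eq:small} and the choice of $T$, their sum has norm less than $2\delta$. Adding the contributions of $\xi_\infty$ and $\xi_{\operatorname{err}}$ gives $\|E_{U_i}g\xi\|<4\delta=\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:split}]
We show that $\Hfin^\perp$ is evanescent. Let $S\subset G\setminus\Pbr$ be finite, let $\eps>0$, and let $\xi_1,\dots,\xi_r\in\Hfin^\perp$, scaled so that $\sum\|\xi_l\|^2\le1$. Take $U_1,\dots,U_N$ from Proposition~\ref{prop:mixing} and complete them to a partition of $C$ into cones. The construction of $\Hfin$ commutes with direct sums. So Proposition~\ref{prop:spread}, applied to $\xi_1\oplus\dots\oplus\xi_r$, gives $g$ with $\|E_{U_i}g\xi_l\|<\eps/N$ for all $i$ and $l$.

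The vectors $\eta_l=\prod_{i=1}^N(1-E_{U_i})g\xi_l$ are within $\eps$ of the $g\xi_l$, and Proposition~\ref{prop:mixing} applies to them. We obtain $a\in G$ with $|\langle sag\xi_l,ag\xi_l\rangle|<3\eps$ for all $s\in S$ and all $l$. A diagonal argument over a dense sequence of vectors now produces $g_n$ with $\langle g_n^{-1}sg_n\xi,\xi\rangle\to0$ for all $\xi\in\Hfin^\perp$ and $s\notin\Pbr$. Polarization gives weak convergence. Uniqueness follows from Observation~\ref{obs:orthogonal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thrm:V}]
On $\ell^2(G/H)$ all the $E_U$ and $E(K_\cZ)$ are diagonal, and hence so are $\sP$ and the $\Pi_n$. So $\delta_H$ either lies in $\Hfin$ or is orthogonal to it. In the first case $\delta_H$ is supported on a single finite set $Q$, and $K_Q\le H\le\Stab(Q)$ as in the proof of Theorem~\ref{thrm:F}. In the second case there are $g_n$ with $\langle g_n^{-1}sg_n\delta_H,\delta_H\rangle\to0$ for all $s\notin\Pbr$. This says that each such $s$ lies in $g_nHg_n^{-1}$ for only finitely many $n$, so a subsequence converges to a subgroup of $\Pbr$. Observation~\ref{obs:exclusive} gives the rest.
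\end{proof}

\section{Consequences and limits}\label{sec:consequences}

Again $G$ is either group. By a \emph{character} we mean a conjugation-invariant positive definite function $\tau$ with $\tau(1)=1$. An \emph{invariant random subgroup} is a conjugation-invariant probability measure on the space of subgroups. The use of traces of projections in the next proof is in the spirit of \cite{dudko14}.

\begin{corollary}\label{cor:char}
Every character of $G$ is a convex combination of one that factors through $G/[G,G]$ and one that vanishes outside $\Pbr$. Every invariant random subgroup of $G$ almost surely lies in $\Pbr$ or contains $[G,G]$.
\end{corollary}

\begin{proof}
Let $\xi$ be the cyclic vector of the representation associated to $\tau$. It defines a faithful trace on the von Neumann algebra generated by $G$. For bands $I\subset(0,1)$, the projections $E_I$ lie in this algebra and are conjugate under $F$, so nested ones are equal. Any two such bands lie in a third, so all the $E_I$ equal a single projection $E$. It is central by \eqref{eq:slide}.

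Thus $\tau$ is the sum of the coefficients of $E\xi$ and $(1-E)\xi$, and both are conjugation-invariant. The range of $E$ is an invariant subspace fixed by $[F,F]$, hence by $[G,G]$ by Citation~\ref{cit:normal}. The coefficient of $(1-E)\xi$ vanishes outside $\Pbr$ by Proposition~\ref{prop:mixing}.

Now let $\nu$ be an invariant random subgroup, conditioned on the invariant event $[G,G]\not\le H$ if that event has positive probability. The character $\tau(g)=\nu(g\in H)$ is the coefficient of $\xi=(\delta_H)_H$ in $\int^\oplus\ell^2(G/H)\,d\nu$. The group $[G,G]$ is generated by conjugates of $[F,F]$, so it has no proper subgroups of finite index. Hence $\xi$ is orthogonal to the vectors fixed by $[G,G]$, and $E\xi=0$. So $\tau$ vanishes outside $\Pbr$, and almost surely $H\le\Pbr$.
\end{proof}

A \emph{uniformly recurrent subgroup} is a minimal non-empty closed conjugation-invariant set of subgroups.

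\begin{corollary}
Let $\mathcal U$ be a uniformly recurrent subgroup of $G$ with a member not contained in $\Pbr$. If $G=\Fbr$, then $\mathcal U$ consists of a single normal subgroup containing $[G,G]$. If $G=\Vbr$, then $\mathcal U$ is $\{\Vbr\}$ or $\{K_{\{c\}}\mid c\in C\}$.
\end{corollary}

\begin{proof}
By minimality no member of $\mathcal U$ lies in $\Pbr$, so any $H\in\mathcal U$ contains some $K_Q$. For $\Fbr$, choose $g_n$ with $g_nQ\to0$. Each element of $K_\emptyset$ lies in $K_{g_nQ}$ for large $n$, so some member of $\mathcal U$ contains $[G,G]$ and is therefore normal.

For $\Vbr$, let $g_nQ$ converge to a point $c$ that is not eventually periodic, so that $\Stab(c)=K_{\{c\}}$. In the same way some member of $\mathcal U$ contains $K_{\{c\}}$, and by Theorem~\ref{thrm:V} it equals $K_{\{c\}}$ or $\Vbr$. Finally, $c\mapsto K_{\{c\}}$ is continuous and equivariant, and $V$ acts minimally on $C$.
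\end{proof}

The next statement distinguishes the two groups.

\begin{corollary}\label{cor:simultaneous}
Let $H_1,H_2,\dots$ be subgroups of $\Vbr$, none of which contains any $K_Q$. There is a single sequence $(g_n)$ such that, for every $i$, the groups $g_nH_ig_n^{-1}$ converge to a subgroup of $\Pbr$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thrm:V} and Observation~\ref{obs:orthogonal}, each $\delta_{H_i}$ is orthogonal to the finitary part of $\bigoplus_i\ell^2(G/H_i)$. So this representation is evanescent by Theorem~\ref{thrm:split}. Pass to a subsequence along which all the conjugates converge.
\end{proof}

\begin{example}\label{ex:fail}
Let $H_1$ and $H_2$ be the preimages in $\Fbr$ of the subgroups of $F$ supported in $[0,\frac12]$ and in $[\frac12,1]$. Each fixes an interval pointwise, so neither contains any $K_Q$. Choose $1\ne s_i\in H_i\cap F$. For any $g\in\Fbr$, we have $s_1\in gH_1g^{-1}$ if $g(\frac12)\ge\frac12$, and $s_2\in gH_2g^{-1}$ otherwise. So Corollary~\ref{cor:simultaneous} fails for $\Fbr$. Its proof shows that $\ell^2(\Fbr/H_1)\oplus\ell^2(\Fbr/H_2)$ has no non-zero finitary subrepresentation, yet this representation is not evanescent. Hence Theorem~\ref{thrm:split} fails for $\Fbr$ too.
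\end{example}

\begin{remark}
We have not classified the subgroups in case (i), and even the normal ones are too varied for a list like that of case (ii). The following construction is related to the loose braids of \cite{zaremsky18} and the inert subgroups of \cite{calegari22}. Let $N\le[PB_3,PB_3]$ be normal in $B_3$. The elements of $\Pbr$ in which any three points of $C$ form a braid in $N$ make up a normal subgroup of $\Vbr$. For a tree $T$ with three leaves, this subgroup contains $(T,p,T)$ exactly when $p\in N$, so it determines $N$. Now $[PB_3,PB_3]$ is free of infinite rank, and $N$ can be any of its verbal subgroups. In this way every variety of groups gives a different normal subgroup of $\Vbr$ inside $\Pbr$.
\end{remark}

\end{document}
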